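\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mn}[1]{\|#1\|_{*}}

\begin{document}

\title[Heat transport at finite Prandtl number]{Heat transport bounds for the 3D Boussinesq equations with finite Prandtl number and arbitrary slip length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Nusselt number of three-dimensional Rayleigh--B\'enard convection at finite Prandtl number. Between stress-free plates, improvements of the classical estimate $\Nu\le C\Ra^{1/2}$ were known only when $\Pra$ is at least of the order of $\Ra$. We prove that every Leray--Hopf solution satisfies $\Nu\le C(\Ra^{2/5}+\Pra^{-1/4}\Ra^{1/2})$. The constant is absolute, and the estimate holds for every slip length, from no-slip to stress-free. For no-slip plates we also remove the logarithm from the Prandtl-dependent bound of Choffrut, Nobili and Otto. The main step is a nonlinear vorticity estimate that uses the maximum principle for the temperature and tolerates vortex stretching.
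\end{abstract}
\maketitle

\section{Introduction}

We consider a three-dimensional (3D) layer of fluid heated from below, governed by the Boussinesq system
\begin{equation}\label{B}
\left\{\begin{aligned}
&\Pra^{-1}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\Ra\,\theta e_3,\\
&\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=0,\\
&\nabla\cdot u=0
\end{aligned}\right.
\end{equation}
for $(x,z)\in\Omega=\T^2\times(0,1)$ and $t>0$. The periods of the torus $\T^2$ are arbitrary, and we normalize its measure to be one. The velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$, while $p$ is the pressure and $\theta$ the temperature. The parameters are the Rayleigh number $\Ra$ and the Prandtl number $\Pra\in(0,\infty]$. On the plates we impose
\begin{equation}\label{BC}
\theta|_{z=0}=1,\qquad \theta|_{z=1}=0,\qquad w=0,\qquad v+L_s\partial_nv=0,
\end{equation}
where $n$ is the outer normal and $L_s\in[0,\infty]$ is the slip length. Thus $L_s=0$ is the no-slip condition, and $L_s=\infty$ stands for the stress-free condition $\partial_zv=0$. The heat flux through the layer is measured by the Nusselt number
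$$
\Nu=1+\langle w\theta\rangle,\qquad \langle f\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega f\,dx\,dz\,dt .
$$

\vskip .1in
How $\Nu$ depends on $\Ra$ and $\Pra$ is a basic question about turbulent convection. The theory of Malkus \cite{Ma} predicts $\Nu\sim\Ra^{1/3}$, and that of Kraichnan \cite{Kr} predicts the exponent $\frac12$ up to logarithms. Following Howard \cite{Ho}, Doering and Constantin \cite{DC} proved
\begin{equation}\label{half}
\Nu\le C\Ra^{\frac12}.
\end{equation}
This estimate holds for all $\Pra$ and all $L_s$ (see \cite{DNN}), and it detects neither of them.

\vskip .1in
For no-slip plates much more is known. At $\Pra=\infty$ the exponent $\frac13$ was obtained up to logarithmic factors in \cite{CD,DOR,OS}, and without them by Chanillo and Malchiodi \cite{CM}. At finite Prandtl number, Choffrut, Nobili and Otto \cite{CNO} showed that
\begin{equation}\label{cno}
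\Nu\le C(\Ra\log\Ra)^{\frac13}+C\big(\Pra^{-1}\Ra\log\Ra\big)^{\frac12}.
\end{equation}
They control inertia by Hardy's inequality, which requires the whole velocity to vanish on the plates.

\vskip .1in
For stress-free plates, progress has relied on the absence of vortex stretching. Whitehead and Doering proved $\Nu\le C\Ra^{5/12}$ in two dimensions \cite{WD1}, and in three dimensions at $\Pra=\infty$ \cite{WD2}. In these two settings Ding, Jin, Li and Wen \cite{DJLW} have very recently reached
\begin{equation}\label{djlw}
\Nu\le C\Ra^{\frac25}.
\end{equation}
Finite slip lengths were studied in two dimensions by Drivas, Nguyen and Nobili \cite{DNN} and by Bleitner and Nobili \cite{BN}, and at $\Pra=\infty$ by Seis \cite{Se}. For the full 3D system, Wang and Whitehead \cite{WW} obtained the stress-free bound
$$
\Nu\le C\Ra^{\frac5{12}}+C(\Ra/\Pra)^2\Ra^{\frac14}\qquad\text{when $\Ra/\Pra$ is small},
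$$
by perturbing the Stokes equations. To our knowledge, nothing better than \eqref{half} has been available in three dimensions when $L_s>0$ and $\Pra\ll\Ra$. The problem of improving \eqref{half} for 3D stress-free convection is raised, for instance, in \cite[Section 4]{WGL}.

\vskip .1in
Our purpose is to supply the missing counterpart of \eqref{cno}, with no restriction on $\Pra$ or $L_s$. We work with weak solutions. Let $V$ consist of the divergence-free fields in $H^1(\Omega)$ that are tangent to $\partial\Omega$, and that vanish there if $L_s=0$. Put
$$
\mathcal D(t)=\int_\Omega|\nabla u|^2+L_s^{-1}\int_{\partial\Omega}|v|^2 .
$$
A \emph{Leray--Hopf solution} is a pair $(u,\theta)\in L^2_{loc}([0,\infty);V\times H^1)$, weakly continuous in time with values in $L^2$, with the following properties. The temperature obeys $0\le\theta\le1$, takes the boundary values in \eqref{BC}, and solves its equation in distributions. For all $\varphi\in V$,
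\begin{equation}\label{weak}
\frac1\Pra\Big(\frac d{dt}\int_\Omega u\cdot\varphi+\int_\Omega(u\cdot\nabla u)\cdot\varphi\Big)+\int_\Omega\nabla u:\nabla\varphi+\frac1{L_s}\int_{\partial\Omega}u\cdot\varphi=\Ra\int_\Omega\theta\varphi_3
\end{equation}
in distributions on $(0,\infty)$. Finally, for all $t>0$,
\begin{equation}\label{energy}
\frac{\|u(t)\|_{L^2}^2}{2\Pra}+\int_0^t\mathcal D\le\frac{\|u(0)\|_{L^2}^2}{2\Pra}+\Ra\int_0^t\!\!\int_\Omega w\theta .
\end{equation}
Boundary integrals are omitted when $L_s\in\{0,\infty\}$, and terms containing $\Pra^{-1}$ are omitted when $\Pra=\infty$. If $0\le\theta(0)\le1$, then by the maximum principle this class contains all global smooth solutions, as well as those produced by Leray's construction. Our result reads as follows.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $\Ra\ge2$, $\Pra\in(0,\infty]$ and $L_s\in[0,\infty]$, every Leray--Hopf solution of \eqref{B}--\eqref{BC} satisfies
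\begin{equation}\label{main1}
\Nu\le C\Big(\Ra^{\frac25}+\Pra^{-\frac14}\Ra^{\frac12}\Big).
\end{equation}
If $L_s\le1$, then in addition
\begin{equation}\label{main2}
\Nu\le C\Big((\Ra\log\Ra)^{\frac13}+\Big(\frac\Ra\Pra\Big)^{\frac12}+(L_s\Ra\log\Ra)^{\frac12}+\frac{L_s\Ra}\Pra\Big).
\end{equation}
\end{thm}

\begin{rem}
The case $\Pra=L_s=\infty$ of \eqref{main1} is due to \cite{DJLW}. Theorem \ref{main} shows that \eqref{djlw} persists for all $\Pra\ge\Ra^{2/5}$ and all slip lengths. It therefore improves both the exponent and the range of Prandtl numbers in \cite{WW}, and it lowers the exponent $\frac5{12}$ obtained for large slip lengths in \cite{Se}.
\end{rem}

\begin{rem}
At a fixed finite Prandtl number, \eqref{main1} improves the prefactor in \eqref{half} but not the exponent. Whether that exponent can be lowered remains open, as does the gap between $\frac25$ and the exponent $\frac13$ of the steady rolls computed in \cite{WGL}. We do not claim that either term of \eqref{main1} is attained.
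\end{rem}

Two consequences are worth stating separately. The second one removes the logarithm from the last term of \eqref{cno}.

\begin{cor}
We have $\Nu/\Ra^{1/2}\to0$ as $\min\{\Ra,\Pra\}\to\infty$, uniformly in the solution, the periods and the slip length. For no-slip plates, $\Nu\le C(\Ra/\Pra)^{1/2}$ whenever $\Pra\le\Ra^{1/3}(\log\Ra)^{-2/3}$.
\end{cor}

Our strategy comes from the work of Stefanov, Wu, Xu and Ye \cite{SWXY} on a different question, the global regularity of the 2D fractional Boussinesq equations. They test the vorticity equation itself with nonlinear functions of the vorticity, and use the $L^\infty$ bound of $\theta$ to upgrade a norm that is already controlled. A pointwise convexity inequality for the dissipation, in the spirit of \cite{CV}, then bounds the vorticity by a small power of the temperature gradient. The temperature equation gives an inequality in the opposite direction, and the two together close the argument.

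\vskip .1in
Here $\Nu$ takes the place of the temperature gradient, and the norm to be upgraded is the mean enstrophy. The new obstacle is vortex stretching, which is controlled only in $L^1$. We therefore use a convex function that is quartic below a threshold and grows linearly above it, and we let the threshold depend on the distance to the plate. The use of linear growth against stretching goes back to Constantin \cite{Co}. The resulting estimate does not see the horizontal sweeping that a slippery plate allows, and it suffices for stress-free plates. For shorter slip lengths we supplement it, at small scales, with a linear estimate in the manner of \cite{CNO}.

\vskip .3in
\section{The proof of Theorem \ref{main}}

In what follows $C$ denotes absolute constants. For nonnegative functions, the average $\langle\cdot\rangle$ is monotone and subadditive, obeys the Cauchy--Schwarz inequality, and ignores bounded time intervals. We first record some standard facts; for the last one compare \cite{CD,OS}.

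\begin{lemma}\label{basic}
We have $1\le\Nu\le\Ra$, $\ \Pra^{-1}\|u(t)\|_{L^2}^2=O(1+t)$, and
\begin{equation}\label{diss}
\limsup_{T\to\infty}\frac1T\int_0^T\mathcal D\,dt\le\Ra(\Nu-1).
\end{equation}
Moreover, for every $\delta\in(0,1)$,
\begin{equation}\label{loc}
\Nu\le\delta^{-1}+\delta^{-1}\langle\mathbf 1_{z<\delta}|w|\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The Poincar\'e inequality in $z$ gives $\int_\Omega w\theta\le\pi^{-1}\mathcal D^{1/2}$. By \eqref{energy} and Young's inequality, $\Pra^{-1}\|u(t)\|_{L^2}^2+\int_0^t\mathcal D=O(1+t)$, so $\Nu$ is finite. Dividing \eqref{energy} by $t$ yields \eqref{diss} and $\Nu\ge1$. Then $\Nu-1\le\pi^{-1}(\Ra(\Nu-1))^{1/2}$, whence $\Nu\le1+\pi^{-2}\Ra\le\Ra$. Testing the temperature equation with $\psi=\min\{z/\delta,1\}-z$, we find
$$
\frac d{dt}\int_\Omega\psi\theta=\frac1\delta\int_{z<\delta}(w\theta-\partial_z\theta)-1-\int_\Omega w\theta .
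$$
Since $0\le\theta\le1$, averaging in time proves \eqref{loc}.
\end{proof}

We may assume $\Nu\ge8$, since otherwise there is nothing to prove. From now on we fix
$$
\delta=\frac2\Nu\le\frac14,\qquad \Sigma(f)=\delta^{-2}\langle\mathbf 1_{z<\delta}|f|\rangle .
$$
The quantity $\Sigma(w)$ measures the strain in the thermal boundary layer, and \eqref{loc} becomes
\begin{equation}\label{thermal}
\Nu^2\le4\Sigma(w).
\end{equation}
We also set
$$
E=\Ra\,\Nu,\qquad M=(\Ra E)^{\frac13}+\Pra^{-\frac13}E^{\frac23},\qquad \ell=\frac E{M^2}.
$$
By Lemma \ref{basic}, $\int_0^T\mathcal D\le ET$ for all large $T$, and $E\le\Ra^2$. Hence $E^{1/2}\le M$, $\ell\le1$, and
\begin{equation}\label{scales}
(E/\ell)^{\frac12}=M,\qquad \ell\,\Ra\le M,\qquad (\ell\,\Ra^2E)^{\frac14}\le M,\qquad \Pra^{-1}\ell E\le M .
\end{equation}
Our goal is the estimate
\begin{equation}\label{goal}
\Sigma(w)\le CM .
\end{equation}
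Together with \eqref{thermal} it gives $\Nu^6\le C\Ra^2\Nu+C\Pra^{-1}\Ra^2\Nu^2$, and \eqref{main1} follows. With
$$
\rho=\frac{\ell^2}{\max\{\ell,L_s\}}\in[0,\ell],
$$
the remaining work splits as follows:
\begin{align*}
&\text{Part 1:\quad the bound \eqref{goal} when }\rho\le\delta;\\
&\text{Part 2:\quad the bound \eqref{goal} when }\rho>\delta,\text{ and the bound \eqref{main2}.}
\end{align*}
Stress-free plates have $\rho=0$, so they are entirely covered by Part 1.

\vskip .2in
\subsection{The proof of Part 1}
We work with the horizontal vorticity rotated by a right angle,
$$
\xi=\partial_zv-\nabla_xw,\qquad |\xi|^2\le2|\nabla u|^2,\qquad -\Delta w=\nabla_x\cdot\xi .
$$
Let $P_a=e^{a^2\Delta_x}$ denote horizontal smoothing at scale $a\ge0$. The Poisson equation for $w$ implies
\begin{equation}\label{elliptic}
\Sigma(P_aw)\le C\Big\langle\frac{|\xi|}{z+\delta+a}\Big\rangle ,
\end{equation}
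as we check in Appendix \ref{app}. Estimating the right side by the enstrophy alone leads back to \eqref{half}, because it allows all the vorticity to sit in the thermal layer. The next lemma limits such concentration.

\begin{lemma}\label{profile}
Let $0<L_s\le\infty$. For every bounded measurable $\psi=\psi(z)\ge0$,
\begin{equation}\label{prof}
\langle\psi|\xi|\rangle\le C\int_0^1\psi(r)\Big((r\Ra^2E)^{\frac14}+\frac{rE}\Pra+\Big(\frac E{L_s}\Big)^{\frac12}\Big)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We start by deriving a regularized vorticity equation. Extend $v$ evenly and $w,\theta$ oddly in $z$, with period $2$. Since $w$ has zero trace, the extension of $u$ is divergence-free and belongs to $L^2_{loc}H^1$ on $\T^2\times(\R/2\mathbb Z)$. It is a distributional solution of the momentum equation there, with force
$$
\Ra\,\theta e_3-(\sigma,0),\qquad \sigma=2L_s^{-1}v\,dS\big|_{\{z\in\mathbb Z\}}.
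$$
Indeed, a smooth divergence-free test field is the sum of one with the parity of $u$ and one with the opposite parity. The former restricts to an element of $V$, and for it the claim is twice \eqref{weak}. The latter pairs to zero with every term.

For $j=1,2$ and divergence-free $u\in H^1$, approximation by smooth fields shows that
$$
\partial_z(u\cdot\nabla u_j)-\partial_j(u\cdot\nabla w)=\nabla\cdot(u\xi_j)+S_j,\qquad S_j=\partial_zu\cdot\nabla u_j-\partial_ju\cdot\nabla w .
$$
Let a subscript $\epsilon$ denote convolution with a standard nonnegative radial mollifier $\varrho_\epsilon$, supported in the ball of radius $\epsilon<\frac12$ in $\R^3$. Then
\begin{equation}\label{vort}
\Pra^{-1}(\partial_t\xi_\epsilon+u\cdot\nabla\xi_\epsilon+G)-\Delta\xi_\epsilon=-\Ra\nabla_x\theta_\epsilon-\partial_z\sigma_\epsilon,
\end{equation}
where
$$
G(X)=S_\epsilon(X)+\int_{\R^3}\nabla\varrho_\epsilon(Y)\cdot\big(u(X-Y)-u(X)\big)\,\xi(X-Y)\,dY .
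$$
The integral is the commutator of DiPerna and Lions \cite{DL}. Because $\|u(\cdot-Y)-u\|_{L^2}\le|Y|\|\nabla u\|_{L^2}$, we have
\begin{equation}\label{Gbound}
\|G\|_{L^1(\Omega)}\le C\mathcal D\qquad\text{uniformly in }\epsilon .
\end{equation}
The field $\xi_\epsilon$ is smooth in space and, if $\Pra<\infty$, absolutely continuous in time. Being odd and $2$-periodic in $z$, it vanishes on both plates.

Next we choose the test function. For $\lambda>0$ let
$$
F(\xi)=(\lambda^4+|\xi|^4)^{\frac14}-\lambda,\qquad \xi\in\R^2 .
$$
The eigenvalues of $D^2F$ are $3\lambda^4|\xi|^2(F+\lambda)^{-7}$ and $|\xi|^2(F+\lambda)^{-3}$. So $F$ is smooth and convex, and
\begin{equation}\label{F}
(|\xi|-\lambda)_+\le F\le|\xi|,\qquad |DF|\le1,\qquad \operatorname{tr}D^2F\le4\lambda^{-3}|\xi|^2 .
\end{equation}
We will use the pointwise identity
$$
-DF(\xi_\epsilon)\cdot\Delta\xi_\epsilon=-\Delta\big(F(\xi_\epsilon)\big)+\Gamma,\qquad
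\Gamma=\sum_{i=1}^3\partial_i\xi_\epsilon\cdot D^2F(\xi_\epsilon)\,\partial_i\xi_\epsilon\ge0 .
$$
Fix $r\in(0,1)$, and put $\phi(z)=\min\{z(1-r),r(1-z)\}$ and $d(z)=\min\{z,1-z\}$. Then $-\phi''$ is the unit mass at $r$, and
$$
0\le\phi\le\min\{r,d\},\qquad |\phi'|\,d\le r .
$$
Multiplying \eqref{vort} by $\phi\,DF(\xi_\epsilon)$ and integrating over $\Omega$, we arrive at
\begin{equation}\label{ident}
\frac1\Pra\frac d{dt}\int_\Omega\phi F(\xi_\epsilon)+\int_{\T^2}F(\xi_\epsilon(x,r))\,dx+\int_\Omega\phi\,\Gamma=J_1+J_2+J_3,
\end{equation}
where
\begin{gather*}
J_1=\Ra\int_\Omega\phi\,\theta_\epsilon\,\nabla_x\cdot\big(DF(\xi_\epsilon)\big),\qquad
J_2=\frac1\Pra\int_\Omega\big(\phi'wF(\xi_\epsilon)-\phi\,G\cdot DF(\xi_\epsilon)\big),\\
J_3=-\int_\Omega\phi\,\partial_z\sigma_\epsilon\cdot DF(\xi_\epsilon).
\end{gather*}
The Cauchy--Schwarz inequality for the nonnegative form $D^2F$ gives
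$$
\big|\nabla_x\cdot\big(DF(\xi_\epsilon)\big)\big|=\Big|\sum_{j=1}^2e_j\cdot D^2F(\xi_\epsilon)\,\partial_j\xi_\epsilon\Big|\le\big(\operatorname{tr}D^2F(\xi_\epsilon)\big)^{\frac12}\Gamma^{\frac12}.
$$
Using $|\theta_\epsilon|\le1$ and the last bound in \eqref{F}, we obtain
$$
J_1\le\int_\Omega\phi\,\Gamma+Cr\Ra^2\lambda^{-3}\mathcal D .
$$
For $J_2$ we use the linear growth of $F$, the bound \eqref{Gbound}, and Hardy's inequality for $w$:
$$
J_2\le\frac r\Pra\big(\|w/d\|_{L^2}\|\xi_\epsilon\|_{L^2}+\|G\|_{L^1}\big)\le\frac{Cr}\Pra\mathcal D .
$$
Since $\phi\le\epsilon$ on the support of $\sigma_\epsilon$,
$$
J_3\le\epsilon\|\partial_z\sigma_\epsilon\|_{L^1}\le\frac C{L_s}\int_{\partial\Omega}|v|\le C(\mathcal D/L_s)^{\frac12}.
$$

Pick $t_0>0$ with $u(t_0)\in V$, and integrate \eqref{ident} over $(t_0,T)$. For all large $T$, independently of $r$, $\lambda$ and $\epsilon$,
$$
\frac1T\int_{t_0}^T\!\!\int_{\T^2}|\xi_\epsilon(x,r,t)|\,dx\,dt\le\lambda+C\Big(\frac{r\Ra^2E}{\lambda^3}+\frac{rE}\Pra+\Big(\frac E{L_s}\Big)^{\frac12}\Big)+\frac{\|\xi(t_0)\|_{L^1}}{T\,\Pra}.
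$$
We take $\lambda=(r\Ra^2E)^{1/4}$, multiply by $\psi(r)$ and integrate in $r$. Letting first $\epsilon\to0$ and then $T\to\infty$ proves \eqref{prof}.
\end{proof}

We now combine this profile near the plate with the enstrophy bound away from it.

\begin{lemma}\label{weighted}
For all $L_s\in[0,\infty]$, and all $a>0$ with $a\ge\rho$,
$$
\Big\langle\frac{|\xi|}{z+a}\Big\rangle\le CM .
$$
\end{lemma}

\begin{proof}
If $L_s\le\ell$, then $a\ge\ell$, and the Cauchy--Schwarz inequality bounds the left side by $(2E/a)^{1/2}\le\sqrt2M$. Suppose that $L_s>\ell$. In the same way, the region $z>\ell$ contributes at most $\sqrt2M$. By Lemma \ref{profile}, the region $z<\ell$ contributes at most
$$
C(\ell\,\Ra^2E)^{\frac14}+C\frac{\ell E}\Pra+C\Big(\frac E{L_s}\Big)^{\frac12}\log\Big(1+\frac\ell a\Big).
$$
The first two terms are controlled by \eqref{scales}. The third is absent if $L_s=\infty$. Otherwise $\ell/a\le L_s/\ell$, so it is at most $CM(\ell/L_s)^{1/2}\log(1+L_s/\ell)\le CM$.
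\end{proof}

\begin{proof}[The proof of Part 1 of Theorem \ref{main}]
Apply \eqref{elliptic} with $a=0$, and then Lemma \ref{weighted} with $a=\delta\ge\rho$. This gives \eqref{goal}.
\end{proof}

\vskip .2in
\subsection{The proof of Part 2}
Throughout this subsection $L_s<\infty$. Lemma \ref{weighted} still controls the horizontal scales larger than $\rho$. At smaller scales we treat inertia as a force in the Stokes equations, which is affordable because friction limits the velocity on the plate. As in \cite{CNO}, we factor the equation for $w$ into first-order operators. The logarithmic loss in the inertial term is avoided by estimating $w$ itself, rather than its second derivatives.

For $T>1$ choose $\eta\in C_c^\infty(0,T+1)$ with $0\le\eta\le1$, $|\eta'|\le2$, and $\eta=1$ on $[1,T]$. Then $\eta u$ solves the nonstationary Stokes equations with force
\begin{equation}\label{force}
f=\eta\,\Ra\,\theta e_3-\Pra^{-1}\eta\,u\cdot\nabla u+\Pra^{-1}\eta'u=(f_h,f_3).
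\end{equation}
A hat denotes the Fourier transform in $(t,x)$, with dual variables $(\tau,\kappa)$. We write $W=\widehat{\eta w}$, and from here on primes denote derivatives in the vertical variable. Set
$$
k=|\kappa|,\qquad q=(k^2+i\tau/\Pra)^{\frac12}\quad(\operatorname{Re}q\ge0),
$$
$$
h(y)=\int_0^ye^{-k(y-\zeta)-q\zeta}\,d\zeta,\qquad
R=\frac1{L_s^{-1}+k+q}=\int_0^\infty e^{-s/L_s}e^{-s(k+q)}\,ds,
$$
with $R=0$ if $L_s=0$. For fixed $z\in(0,\delta]$ define
\begin{equation}\label{g}
g(y)=\int_0^{\min\{z,y\}}h(z-\zeta)h(y-\zeta)\,d\zeta+R\,h(z)h(y).
\end{equation}
Finally, fix a smooth function $\chi(y)$ equal to $1$ for $y\le\frac12$ and to $0$ for $y\ge\frac34$.

\begin{lemma}\label{green}
For $0<z\le\delta$ we have $W(z)=I_1-I_2$, where
\begin{align*}
I_1&=\int_0^1\big(k^2\chi g\,\hat f_3-i(\chi g)'\,\kappa\cdot\hat f_h\big)\,dy,\\
I_2&=\int_{1/2}^{3/4}\Big(W''(2\chi'g'+\chi''g)-(2\chi'W'+\chi''W)g''\\
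&\hspace{12em}+(q^2+k^2)\chi'(W'g-Wg')\Big)\,dy .
\end{align*}
\end{lemma}

\begin{proof}
Incompressibility gives $W'=-i\kappa\cdot\widehat{\eta v}$. Hence $W\in H^2(0,1)$, and $W=I_1=I_2=0$ when $\kappa=0$. Let $\kappa\ne0$. Suppose that $\psi\in H^2$ vanishes at $0$ and near $1$, and that $\psi'(0)=0$ if $L_s=0$. Testing \eqref{weak} with $(-i\kappa\psi',k^2\psi)e^{-i\kappa\cdot x}$ and $\eta(t)e^{-i\tau t}$ yields
\begin{equation}\label{ode}
\mathcal B(W,\psi)=\int_0^1\big(k^2\psi\hat f_3-i\psi'\,\kappa\cdot\hat f_h\big)\,dy,
\end{equation}
where
$$
\mathcal B(\phi,\psi)=\int\big(\phi''\psi''+(q^2+k^2)\phi'\psi'+q^2k^2\phi\psi\big)\,dy+L_s^{-1}\phi'(0)\psi'(0).
$$
Let $A=(\partial_y+k)(\partial_y+q)$. For $\phi,\psi\in H^2(0,\infty)$ satisfying the above conditions at $0$, integration by parts shows that
$$
\mathcal B(\phi,\psi)=\int_0^\infty A\phi\,A\psi\,dy+(L_s^{-1}+k+q)\phi'(0)\psi'(0).
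$$
The boundary terms are absent if $L_s=0$. Since $Ah=0$, $h(0)=0$ and $h'(0)=1$, the function $g\in H^2(0,\infty)$ satisfies
$$
Ag(y)=\mathbf 1_{y<z}\,h(z-y),\qquad g(0)=0,\qquad g'(0)=R\,h(z).
$$
Duhamel's formula therefore gives
$$
\mathcal B(\phi,g)=\int_0^zh(z-y)A\phi(y)\,dy+h(z)\phi'(0)=\phi(z).
$$
In particular $W(z)=\mathcal B(\chi W,g)$. Now $\mathcal B(W,\chi g)=I_1$ by \eqref{ode}, and $\mathcal B(W,\chi g)-\mathcal B(\chi W,g)=I_2$ by the Leibniz rule.
\end{proof}

If $m(\tau,\kappa)$ is the Fourier transform of a finite measure on $\R\times\R^2$, we write $\mn m$ for the total variation of that measure. This norm is submultiplicative, and it bounds the norm of the multiplier $m$ on $L^1(\R\times\T^2)$, whatever the periods. Let $(Q,\nu)$ be either of the pairs
\begin{align*}
&\text{(i)}\quad Q=1-e^{-a^2k^2},\quad \nu(y)=\min\{1,a^2/y^2\};\\
&\text{(ii)}\quad Q=1,\quad \nu=1,
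\end{align*}
and let $m_j$ be a product of $j\in\{0,1,2\}$ factors taken from $k,\kappa_1,\kappa_2$. For $y_1,y_2\ge0$ with $y=y_1+y_2>0$, we show in Appendix \ref{app} that
\begin{equation}\label{mult}
\begin{gathered}
\mn{e^{-y_1k-y_2q}}\le1,\qquad \mn{qe^{-yq}}\le Cy^{-1},\\
\mn{Q\,m_j\,e^{-y_1k-y_2q}}\le C\nu(y)\,y^{-j}.
\end{gathered}
\end{equation}

\begin{lemma}\label{linear}
{\rm(i)} If $\delta\le a\le1$, then
$$
\Sigma(w-P_aw)\le C\Big(E^{\frac12}+a\,\Ra+\Pra^{-1}\big(a+\sqrt{aL_s}\big)E\Big).
$$
{\rm(ii)} If $L_s\le1$, then
$$
\Sigma(w)\le CE^{\frac12}+C(\delta+L_s)\Big(\Ra\log\frac1\delta+\Pra^{-1}E\Big).
$$
\end{lemma}

\begin{proof}
We treat the two cases together, each with the corresponding pair $(Q,\nu)$. Put
\begin{align*}
&b=a,\qquad\qquad K(y)=\log(1+a^2/y^2)&&\text{in case (i)},\\
&b=\delta+L_s,\qquad K(y)=\log(1+b/y)&&\text{in case (ii)}.
\end{align*}
We will use the identities
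\begin{equation}\label{hid}
h'(y)=e^{-qy}-kh(y),\qquad (q-k)h(y)=e^{-ky}-e^{-qy}.
\end{equation}

We first bound the multipliers in $I_1$. Let $y_1,y_2\in(0,1]$, $s\ge0$ and $Y=y_1+y_2+2s$. By \eqref{mult}, \eqref{hid} and the definition of $h$, each of
$$
k^2h(y_1)h(y_2),\qquad \kappa\,h(y_1)h(y_2),\qquad \kappa\,h(y_1)h'(y_2),
$$
after multiplication by $Qe^{-s(k+q)}$, has norm at most $Cy_1\nu(Y)/Y$. Since $h(0)=0$, the formula for $g'$ is obtained from \eqref{g} by differentiating the factors $h(y-\zeta)$ and $h(y)$. Thus, for $0<y<1$,
\begin{multline*}
\mn{Qk^2g(y)}+\mn{Q\kappa g(y)}+\mn{Q\kappa g'(y)}\\
\le C\int_0^{\min\{z,y\}}(z-\zeta)\frac{\nu(z+y-2\zeta)}{z+y-2\zeta}\,d\zeta+Cz\int_0^\infty e^{-s/L_s}\frac{\nu(y+s)}{y+s}\,ds ,
\end{multline*}
where the last term is absent if $L_s=0$. The first integral is at most $z$ for $y\le2z$, and at most $Cz^2\nu(y)/y$ for $y>2z$. As $z\le\delta\le b$, it is bounded by $CzK(y)$. The second integral is at most $\int_y^\infty\nu(s)s^{-1}ds$ in case (i), and at most $C\log(1+L_s/y)$ in case (ii). Both are bounded by $CK(y)$. Consequently,
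\begin{equation}\label{near}
\mn{Qk^2\chi g(y)}+\mn{Q\kappa(\chi g)'(y)}\le CzK(y).
\end{equation}

We turn to $I_2$, where $z\le\frac14$ and $\frac12\le y\le\frac34$. For a family of multipliers $c(\cdot)$ set
$$
\mathcal G[c]=\int_0^zh(z-\zeta)c(y-\zeta)\,d\zeta+R\,h(z)c(y),
$$
so that $g^{(j)}(y)=\mathcal G[h^{(j)}]$. From \eqref{mult} and \eqref{hid} we get
$$
\mn{h(\zeta)}\le\zeta,\qquad \mn{(k+q)h(\zeta)}\le C,\qquad \mn R\le L_s .
$$
For $L_s>0$ it follows that $\mn{(k+q)R}=\mn{1-R/L_s}\le2$. Also $\mn{QR}\le C\int_0^\infty\nu(2s)\,ds\le Ca\le C$ in case (i), and $\mn{QR}\le L_s\le1$ in case (ii). Hence
\begin{equation}\label{far}
\mn{Q\mathcal G[c]}+\mn{Q(k+q)\mathcal G[c]}\le Cz\sup_{1/4\le\zeta\le1}\mn{c(\zeta)}.
\end{equation}
The identities \eqref{hid} imply
\begin{align*}
h''(\zeta)&=k^2h(\zeta)-(k+q)e^{-q\zeta},\\
(q^2+k^2)h(\zeta)&=2k^2h(\zeta)+(k+q)(e^{-k\zeta}-e^{-q\zeta}),\\
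(q^2+k^2)h'(\zeta)&=2k^2h'(\zeta)+(k+q)(qe^{-q\zeta}-ke^{-k\zeta}).
\end{align*}
So each of $\kappa h$, $\kappa h'$, $h''$, $(q^2+k^2)h$ and $(q^2+k^2)h'$ has the form $c_1+(k+q)c_2$, with $\mn{c_1}+\mn{c_2}\le C$ on $[\frac14,1]$. (For the term $k^3h$ inside $k^2h'$, split the exponential into two equal factors and apply \eqref{mult} to each.) Recall that $W''=-i\kappa\cdot\widehat{\eta\partial_zv}$. By \eqref{far}, the integrand of $QI_2$ is a sum of multipliers of norm at most $Cz$, acting on $\eta w$, $\eta\partial_zw$ and $\eta\partial_zv$.

We also write $Q$ for the operator with symbol $Q$. Lemma \ref{green} and \eqref{near} now give
\begin{equation}\label{wbound}
\int_1^T\!\!\int_{\T^2}|Qw(x,z,t)|\,dx\,dt\le Cz\int_0^{T+1}\!\!\int_\Omega\big(K|f|+|w|+|\nabla u|\big).
\end{equation}
Since $K\in L^2(0,1)$, Lemma \ref{basic} shows that the last term of \eqref{force} contributes $O(T^{1/2})$ to the integral. Integrating \eqref{wbound} over $z\in(0,\delta)$, dividing by $\delta^2T$ and letting $T\to\infty$, we find
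\begin{equation}\label{sig}
\Sigma(Qw)\le CE^{\frac12}+C\Ra\int_0^1K\,dy+C\Pra^{-1}E^{\frac12}\langle K^2|u|^2\rangle^{\frac12}.
\end{equation}
The integral of $K$ is at most $\pi a$ in case (i), and at most $Cb\log(1/\delta)$ in case (ii). In both cases $K(y)\le2\log(1+b/y)$, so $K(y)\le2b/y$ and $\int_0^1K^2dy\le Cb$. We split $u$ into its trace at $z=0$ and the remainder. The trace is controlled by the friction term in $\mathcal D$, and the remainder by Hardy's inequality. This yields
$$
\langle K^2|u|^2\rangle\le C(bL_s+b^2)E .
$$
Substituting these bounds into \eqref{sig} proves both assertions.
\end{proof}

\begin{proof}[The proof of Part 2 of Theorem \ref{main}]
Suppose that $\rho>\delta$. Then $L_s<\infty$, $\rho\le\ell\le1$ and $\rho L_s\le\ell^2$. By \eqref{elliptic} and Lemma \ref{weighted}, $\Sigma(P_\rho w)\le CM$. By Lemma \ref{linear}(i) and \eqref{scales},
$$
\Sigma(w-P_\rho w)\le C\big(E^{\frac12}+\ell\,\Ra+\Pra^{-1}\ell E\big)\le CM .
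$$
This proves \eqref{goal} in the remaining case, and with it \eqref{main1}.

Now let $L_s\le1$. We insert Lemma \ref{linear}(ii) into \eqref{thermal} and use $1/\delta\le\Nu\le\Ra$ to get
$$
\Nu^2\le C(\Ra\,\Nu)^{\frac12}+C\Big(\frac1\Nu+L_s\Big)\Big(\Ra\log\Ra+\frac{\Ra\,\Nu}\Pra\Big).
$$
After expansion there are five terms on the right, and one of them is at least $\Nu^2/5$. Solving for $\Nu$ in each case gives \eqref{main2}.
\end{proof}

\vskip .2in
\appendix
\section{The proof of \eqref{elliptic} and \eqref{mult}}\label{app}

Both estimates are derived from the heat kernel.

\begin{proof}[The proof of \eqref{elliptic}]
Let $p_s(z,y)$ be the Dirichlet heat kernel of $(0,1)$. Comparison with the half-line gives
$$
0\le p_s(z,y)\le(4\pi s)^{-\frac12}\Big(e^{-\frac{(z-y)^2}{4s}}-e^{-\frac{(z+y)^2}{4s}}\Big).
$$
Integrating in $s$, with Frullani's formula for the second bound, we obtain
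$$
\int_0^\infty p_s(z,y)\,ds\le z,\qquad \int_0^\infty s^{-\frac12}p_s(z,y)\,ds\le C\log\frac{z+y}{|z-y|}.
$$
Since $w$ vanishes on the plates and $-\Delta w=\nabla_x\cdot\xi$,
$$
P_aw(\cdot,z)=\int_0^\infty\!\!\int_0^1p_s(z,y)\,\nabla_x\cdot e^{(s+a^2)\Delta_x}\xi(\cdot,y)\,dy\,ds .
$$
The operator $\nabla_xe^{s\Delta_x}$ has norm at most $Cs^{-1/2}$ on $L^1(\T^2)$. Therefore
$$
\|P_aw(\cdot,z)\|_{L^1(\T^2)}\le C\int_0^1\min\Big\{\frac za,\ \log\frac{z+y}{|z-y|}\Big\}\|\xi(\cdot,y)\|_{L^1(\T^2)}\,dy .
$$
Let $z<\delta$. The logarithm is at most $4z/y$ when $y\ge2\delta$, and at most $\log(3\delta/|z-y|)$ when $y<2\delta$. Its integral over $z\in(0,\delta)$ is thus at most $C\delta^2/(y+\delta)$, while that of $z/a$ is at most $\delta^2/a$. So the minimum integrates to at most $C\delta^2/(y+\delta+a)$. Averaging in time gives \eqref{elliptic}.
\end{proof}

\begin{proof}[The proof of \eqref{mult}]
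For $y>0$ consider the probability measures
$$
\mu_y(ds)=(4\pi)^{-\frac12}\,y\,s^{-\frac32}e^{-y^2/(4s)}\,ds\qquad\text{on }(0,\infty),
$$
and let $\mu_0$ be the unit mass at $0$. The subordination formula states that $e^{-y\sqrt\omega}=\int e^{-s\omega}\mu_y(ds)$ for $\operatorname{Re}\omega\ge0$. In particular $\mu_{y_1}*\mu_{y_2}=\mu_{y_1+y_2}$, and
$$
e^{-y_1k-y_2q}=\iint e^{-(s_1+s_2)k^2}e^{-is_2\tau/\Pra}\,\mu_{y_1}(ds_1)\,\mu_{y_2}(ds_2).
$$
The factor containing $\tau$ is a translation in time. Hence, for any $m=m(\kappa)$ and with $y=y_1+y_2$,
\begin{equation}\label{subord}
\mn{m\,e^{-y_1k-y_2q}}\le\int_0^\infty\mn{m\,e^{-sk^2}}\,\mu_y(ds).
\end{equation}
The choice $m=1$ gives the first bound in \eqref{mult}. The second follows from $qe^{-yq}=-\partial_ye^{-yq}$, because $\partial_y\mu_y$ has total variation $C/y$.

For the third, the Gaussian bounds $\mn{\kappa e^{-sk^2}}\le Cs^{-1/2}$ and $\mn{k^2e^{-sk^2}}\le Cs^{-1}$, together with
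$$
ke^{-sk^2}=\pi^{-\frac12}\int_0^\infty k^2e^{-(s+s_1)k^2}s_1^{-\frac12}\,ds_1,
$$
show that $\mn{m_je^{-sk^2}}\le C_js^{-j/2}$ for a product $m_j$ of any number $j$ of factors $k,\kappa_1,\kappa_2$. By \eqref{subord} and scaling, $\mn{m_je^{-y_1k-y_2q}}\le C_jy^{-j}$. This settles case (ii). In case (i) we have $\mn Q\le2$, which gives the bound $Cy^{-j}$, and $Q=k^2\int_0^{a^2}e^{-sk^2}ds$, which gives the bound $Ca^2y^{-j-2}$. The smaller of the two is the claimed estimate.
\end{proof}

\vskip .3in
\end{document}
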